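\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_{\mathrm m}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\p{\mathfrak{p}}
\def\fP{\mathfrak{P}}
\def\Kbar{\overline{K}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
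\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Uniformity at integral points]
{On uniformity of torsion representations at integral points of one-parameter families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G05, 11G10, 11F80, 11J86, 14F22}

\begin{abstract}
We prove Frey's form of the Frey--Mazur conjecture for the integral fibres of every non-isotrivial one-parameter family of abelian varieties, in any dimension and over any number field. For families of elliptic curves whose $j$-invariant has two finite poles, we show that the integral fibres satisfy Serre's uniformity conjecture and a uniform adelic open image theorem over $\Q$, and that over other number fields rational isogenies are the only obstruction. We also bound the Brauer groups of the associated Kummer surfaces uniformly. The bounds are unconditional and effective.
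\end{abstract}

\maketitle

\section{Introduction}

Much of the arithmetic of an abelian variety $A$ over a number field $K$ is recorded by the action of $G_K=\Gal(\Kbar/K)$ on the torsion groups $A[n]$. For a single variety this action is well understood once $n$ is large. Faltings \cite{Fal} showed that the groups $A[n]$ together determine $A$ up to isogeny, and Serre \cite{Se72} showed that for an elliptic curve without complex multiplication the image of $G_K$ in $\GL_2(\widehat\Z)$ is open. Masser and W\"ustholz \cite{MW93,MW95} gave quantitative versions, with bounds that grow with the height of $A$. One expects that the height should play no role. The following is the version for abelian varieties of a conjecture of Frey, which goes back to a question of Mazur \cite{Maz} (see \cite{Dar,Frey}).

\begin{conjecture} \label{conj:FM}
Let $B$ be an abelian variety over $K$. There is an integer $n_0$ such that, for $n \ge n_0$, every abelian variety $A$ over $K$ with $A[n] \cong B[n]$ as $G_K$-modules is isogenous to $B$.
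\end{conjecture}

For elliptic curves, a geometric analogue was proved by Bakker and Tsimerman \cite{BT}. Over number fields it is natural to begin by letting $A$ run through the fibres of a family over a curve. The general results in this setting treat one prime at a time. Cadoret and Tamagawa \cite{CT} bound the index of the $\ell$-adic image uniformly for a fixed prime $\ell$. Ellenberg, Hall and Kowalski \cite{EHK} show that, in a family with large monodromy, each large $\ell$ is exceptional for only finitely many fibres. These results rest on Faltings' finiteness theorems for rational points, so they are ineffective, and they do not control the union over $\ell$ of the exceptional sets.

In this paper, we treat all levels at once, provided the parameter is integral. Let $S$ be a finite set of places of $K$ containing the archimedean ones, and let $\cO_S$ be the ring of $S$-integers. If $A$ is an abelian variety over $K(T)$, we write $A_t$ for its fibre at $t \in K$, and we only consider those $t$ at which $A$ has good reduction. We call $A$ \emph{isotrivial} if its good fibres over $\Kbar$ are all isomorphic.

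\begin{theorem} \label{thm:FM}
Let $A$ be a non-isotrivial abelian variety over $K(T)$, and let $B$ be an abelian variety over $K$. There is an effectively computable constant $c$ with the following property. If $t \in \cO_S$ and $A_t[n] \cong B[n]$ as $G_K$-modules for some $n \ge c$, then $A_t$ is isogenous to $B$ over $K$, and $t$ has height at most $c$.
\end{theorem}

The conclusion about isogeny extends to the $S$-integral points of any smooth affine curve, though not effectively. Indeed, by Siegel's theorem these points are finite in number unless the curve is geometrically $\A^1$ or $\Gm$, and finitely many fibres are covered by Lemma~\ref{lem:MW} below. In \S\ref{sec:FM} we prove a more general result, in which $B$ is also allowed to vary with $t$.

We turn next to the question of Serre \cite[\S4.3]{Se72}: is there a bound, depending only on $K$, beyond which the representation
$$
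\rho_{E,\ell} : G_K \to \GL_2(\F_\ell)
$$
is surjective for every elliptic curve $E$ over $K$ without complex multiplication? Over $\Q$, the work of Serre, Mazur \cite{Maz}, and Bilu and Parent \cite{BP} leaves only the case of the normaliser of a non-split Cartan subgroup. This case has been excluded for semistable curves \cite{Maz}, and by Lemos \cite{Lem} for curves with a non-trivial rational cyclic isogeny. Cojocaru and Hall \cite{CH} obtained a uniform bound for almost all members of a one-parameter family, in the sense of density.

Here we can work with a much larger set than $\cO_S$. Normalise the absolute values $\|\cdot\|_v$ of $K$ so that $h(t)=\sum_v \log^+\|t\|_v$ is the absolute logarithmic height. For $0<\varepsilon\le 1$, put
$$
\cR(S,\varepsilon)=\Big\{ t \in K : \sum_{v \in S}\log^+\|t\|_v \ge \varepsilon h(t) \Big\}.
$$
Thus $\cR(S,1)=\cO_S$, and for $K=\Q$ the set $\cR(S,\varepsilon)$ contains every fraction $a/b$ with $0<|b| \le |a|^{1-\varepsilon}$.

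\begin{theorem} \label{thm:Serre}
Let $E$ be an elliptic curve over $K(T)$ whose $j$-invariant has at least two distinct poles in $\Kbar$. There are effectively computable constants $c$ and $c(m)$, $m \ge 1$, such that the following hold for each $t \in \cR(S,\varepsilon)$ for which $E_t$ does not have complex multiplication over $\Kbar$.
\begin{enumerate}
\item[(a)] For every prime $\ell > c$, either $\rho_{E_t,\ell}$ is surjective or $E_t$ has a $K$-rational isogeny of degree $\ell$.
\item[(b)] If $E_t$ has no cyclic $K$-rational isogeny of degree greater than $m$, then the image of $G_K$ in $\GL_2(\widehat\Z)$ has index at most $c(m)$.
\item[(c)] If the extension $K(E_t[n])/K$ is abelian, then $n \le c$.
\end{enumerate}
\end{theorem}

By the theorems of Mazur \cite{Maz} and Kenku \cite{Ken}, a cyclic isogeny of elliptic curves over $\Q$ has degree at most $163$. This gives the following.

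\begin{corollary} \label{cor:Q}
Suppose $K=\Q$ in Theorem~\ref{thm:Serre}. Then the index of the image of $G_\Q$ in $\GL_2(\widehat\Z)$ is effectively bounded, independently of $t$. So are the primes $\ell$ for which $\rho_{E_t,\ell}$ is not surjective.
\end{corollary}

For example, this applies to $y^2=x^3+Tx+1$, whose $j$-invariant is $6912\,T^3/(4T^3+27)$.

A third uniformity conjecture, due to V\'arilly-Alvarado \cite{VA}, predicts that $\Br X/\Br_0 X$ has bounded order as $X$ runs through the K3 surfaces over $K$ with a given geometric Picard lattice. Here $\Br_0X$ is the image of $\Br K$. In one-parameter families, the $\ell$-primary part is known to be bounded for each fixed $\ell$, by work of V\'arilly-Alvarado and Viray \cite{VV} on Kummer surfaces of products of isogenous elliptic curves, and of Cadoret and Charles \cite{CC} in general. We bound the whole group.

\begin{theorem} \label{thm:Brauer}
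Let $E$ be as in Theorem~\ref{thm:Serre}, and let $X_t$ be the Kummer surface of $E_t \times E_t$. Then the order of $\Br X_t/\Br_0 X_t$ is effectively bounded, independently of $t \in \cR(S,\varepsilon)$.
\end{theorem}

The proofs have a common shape. A degenerate fibre at $T=a$ produces ramification in $A_t[n]$ at the primes dividing $t-a$, unless those primes divide $t-a$ to a high power. This principle is familiar from Serre's use of the Tate curve \cite{Se68}, from Frey curves, and from the work of Darmon and Granville \cite{DG}. If the ramification is missing for two degenerate fibres, we obtain a perfect power which is extremely close to $1$. Its exponent can then be bounded by the method of Schinzel and Tijdeman \cite{ST}. In higher dimension the primes dividing $n$ need separate treatment. We handle them with a theorem of Raynaud when the local monodromy is finite. When it is infinite we admit them into the linear form in logarithms, and then play the resulting height bound against an isogeny estimate.

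We stress that the three conjectures are not proved here in full. The condition on $t$ is essential to the method, and Conjecture~\ref{conj:FM} for all rational fibres of the twisted Legendre families would already imply the asymptotic Fermat conjecture \cite{Frey}. Theorem~\ref{thm:Serre} says nothing about curves with integral $j$-invariant, and it does not bound isogeny degrees over a general number field. Our Diophantine input would also follow from the $abc$-conjecture, effectively only to the extent that the latter is effective. A recent preprint on Vojta's conjecture is cited in \cite[reference 36]{Blowups}. We have not seen it, and nothing below depends on it.

Even for integral parameters, the following is not covered by our argument when the two families degenerate in the same way.

\begin{question}
Let $A$ and $B$ be abelian varieties over $K(T)$. Is there an effectively computable $n_0$ such that, for $t \in \cO_S$ and $n \ge n_0$, an isomorphism $A_t[n] \cong B_t[n]$ forces $A_t$ and $B_t$ to be isogenous?
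\end{question}

Throughout, $U \ll V$ means that $|U| \le cV$ for an effectively computable constant $c$. Constants may depend on $K$, $S$, $\varepsilon$ and the families, but never on $t$ or on the level. In dimension greater than one, we regard a family as given together with an integral model, its local monodromy matrices and the constant in \eqref{eq:Faltings}.

The paper is organised as follows. In \S\ref{sec:prelim} we collect the Diophantine tools and prove the bound for exponents. In \S\ref{sec:FM} we study inertia in specialisations and prove a general form of Theorem~\ref{thm:FM}. Theorem~\ref{thm:Serre} is proved in \S\ref{sec:Serre}, and Theorem~\ref{thm:Brauer} in \S\ref{sec:Brauer}.

\section{Preliminaries} \label{sec:prelim}

We write $D=[K:\Q]$, and $\ord_\p$ for the normalised valuation at a prime $\p$. Note that membership of $\cR(S,\varepsilon)$ is preserved when $S$ is enlarged. It is also preserved when $K$ is replaced by a finite extension and $S$ by the set of places above it.

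\subsection{Superelliptic equations}

Brindza \cite{Bri} proved the following effective form of a theorem of LeVeque. Let $F \in K[X]$ have distinct roots of multiplicities $r_1,\ldots,r_k$, let $M \ge 2$, and put $m_i=M/\gcd(M,r_i)$. Unless $(m_1,\ldots,m_k)$ is a permutation of $(m,1,\ldots,1)$ for some $m$, or of $(2,2,1,\ldots,1)$, the solutions of $F(x)=y^M$ in $\cO_S$ have effectively bounded height. We use this as follows.

\begin{lemma} \label{lem:Brindza}
Suppose $\cO_S$ is a principal ideal domain. Let $a_1,\ldots,a_k \in \cO_S$ be distinct, and let $e_1,\ldots,e_k$ be positive integers with $\sum_i (1-1/e_i)>1$. If $t \in \cO_S \setminus\{a_1,\ldots,a_k\}$ and $e_i \mid \ord_\p(t-a_i)$ for all $i$ and all $\p \notin S$, then $h(t) \ll 1$.
\end{lemma}

\begin{proof}
Let $M$ be the least common multiple of the $e_i$. Then
$$
u\prod_i (t-a_i)^{M/e_i}=y^M,
$$
where $y \in \cO_S$ and $u$ lies in a fixed finite set of representatives of $\cO_S^*/(\cO_S^*)^M$. Here $m_i=e_i$, and the hypothesis excludes both exceptional shapes.
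\end{proof}

\subsection{Bounding the exponent}

We need the following lower bound for linear forms in logarithms. Explicit versions are due to Matveev \cite{Mat} at archimedean places and to Yu \cite{Yu} at the others.

\begin{theorem} \label{thm:Baker}
Let $v$ be a place of $K$, let $\alpha_1,\ldots,\alpha_r \in K^*$, and let $b_1,\ldots,b_r$ be integers of absolute value at most $Q$, where $Q \ge 3$. If $\alpha_1^{b_1}\cdots\alpha_r^{b_r} \ne 1$, then
$$
\log\|\alpha_1^{b_1}\cdots\alpha_r^{b_r}-1\|_v \ge -c\,(\log Q)\prod_{i=1}^r\max\{1,h(\alpha_i)\},
$$
where $c$ is effectively computable in terms of $K$, $v$ and $r$.
\end{theorem}

The next result is a variant of the theorem of Schinzel and Tijdeman \cite{ST}, and its proof follows theirs. In part (a), nothing is assumed at the primes dividing the exponent.

\begin{prop} \label{prop:exponent}
Let $a,b \in K$ be distinct. There is an effectively computable $q_0$ with the following property. Let $q \ge q_0$ be a power of a prime $\ell$, let $t \in \cR(S,\varepsilon)\setminus\{a,b\}$, and put $z=(t-a)/(t-b)$.
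\begin{enumerate}
\item[(a)] If $q \mid \ord_\p z$ for all $\p \notin S$ with $\p \nmid \ell$, then $h(t) \ll (\log q)^{D+2}$.
\item[(b)] If $q \mid \ord_\p z$ for all $\p \notin S$, then $h(t) \ll 1$. In particular, this holds if $z \in \cO_S^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $h(z)=h(t)+O(1)$. We may assume that $h(t)$ is large, so that $z$ is not a root of unity.

Let $H$ be the class number of $K$, and fix generators $\eta_1,\ldots,\eta_s$ of $\cO_S^*$. For each prime $\p$ choose a generator $\pi_\p$ of $\p^H$. After multiplying it by a suitable unit, we have $h(\pi_\p) \ll \log N\p$. Now $z^H$ is an $S$-unit times $\prod_{\p \notin S}\pi_\p^{\ord_\p z}$. Reducing all exponents modulo $q$, we obtain under the hypothesis of (a) that
\begin{equation} \label{eq:power}
z^H=y^q\prod_{i=1}^s\eta_i^{b_i}\prod_{\p \mid \ell,\ \p \notin S}\pi_\p^{b_\p}, \qquad y \in K^*, \quad 0 \le b_i,b_\p<q.
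\end{equation}
There are at most $D$ primes above $\ell$, and each satisfies $h(\pi_\p) \ll \log q$. Hence
$$
h(y) \ll h(t)/q+\log q.
$$

Since $t \in \cR(S,\varepsilon)$, some $v \in S$ satisfies $\log\|t\|_v \ge \varepsilon h(t)/\#S$. As $z-1=(b-a)/(t-b)$, it follows that
$$
\log\|z^H-1\|_v \le -\varepsilon h(t)/\#S+O(1).
$$
Applying Theorem~\ref{thm:Baker} to \eqref{eq:power} with $Q=q$, we find that
$$
h(t) \ll (\log q)^{D+1}\left(\frac{h(t)}{q}+\log q\right).
$$
When $q_0$ is large, the first term on the right is absorbed by the left-hand side. This proves (a).

For (b), part (a) shows that every prime $\p$ satisfies
$$
|\ord_\p z| \le D\,h(z)/\log 2<q,
$$
provided $q_0$ is large enough. Hence $z \in \cO_S^*$. The hypothesis of (a) now holds for every prime power, and we apply (a) again with the least power of $2$ exceeding $q_0$.
\end{proof}

\subsection{Isogeny estimates}

Let $h_F$ denote the stable Faltings height. If $A$ is an abelian variety over $K(T)$, the comparison between $h_F$ and the height of a moduli point \cite{Fal,Paz} gives
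\begin{equation} \label{eq:Faltings}
h_F(A_t) \ll 1+h(t).
\end{equation}
We use the following theorem of Masser and W\"ustholz \cite{MW95}. See \cite{GR} for explicit constants.

\begin{theorem} \label{thm:MW}
Let $X$ be an abelian variety over $K$. There is a positive integer $b \le c\max\{1,h_F(X)\}^\kappa$ which annihilates the cokernel of
$$
\End_K(X) \to \End_{G_K}(X[n])
$$
for every $n \ge 1$. Here $c$ and $\kappa$ are effectively computable in terms of $D$ and $\dim X$.
\end{theorem}

\begin{lemma} \label{lem:MW}
Let $X$ and $Y$ be abelian varieties of the same dimension over $K$ which are not $K$-isogenous. If $X[n] \cong Y[n]$ as $G_K$-modules, then
$$
n \le c\max\{1,h_F(X \times Y)\}^\kappa,
$$
where $c$ and $\kappa$ are the constants of Theorem~\ref{thm:MW} for $X\times Y$.
\end{lemma}

\begin{proof}
Let $\varphi:X[n] \to Y[n]$ be an isomorphism, and let $b$ be the integer attached to $X \times Y$ by Theorem~\ref{thm:MW}. Then $b\varphi$ is induced by a $K$-homomorphism $X \to Y$. This is not an isogeny, so its kernel has positive dimension and contains a point $P$ of order $n$. From $b\varphi(P)=0$ we get $n \mid b$.
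\end{proof}

\section{Isomorphic torsion in families} \label{sec:FM}

Fix an embedding $\Kbar \subset \C$, and let $A$ be an abelian variety of dimension $g$ over $K(T)$. For $a \in \Kbar$, let $\gamma_a(A) \in \GL_{2g}(\Z)$ be the monodromy on the first homology of the fibres along a small loop around $a$. It is defined up to conjugacy, and is trivial precisely when $A$ has good reduction at $a$. By the monodromy theorem \cite[Expos\'e IX]{SGA7}, there is an integer $M \ge 1$ with
\begin{equation} \label{eq:unipotent}
(\gamma_a(A)^M-1)^2=0.
\end{equation}
The rank $r_a(A)$ of $\gamma_a(A)^M-1$ does not depend on the choice of $M$. It is the potential toric rank of $A$ at $a$, and it vanishes if and only if $\gamma_a(A)$ has finite order.

Given a second abelian variety $B$ over $K(T)$, define the \emph{weight} $e_a$ of $a$ as follows:
\begin{itemize}
\item $e_a=\infty$ if $r_a(A) \ne r_a(B)$;
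\item $e_a=e$ if one of $\gamma_a(A)$, $\gamma_a(B)$ is trivial and the other has finite order $e$;
\item $e_a=1$ in all other cases.
\end{itemize}
We prove the following result, and deduce Theorem~\ref{thm:FM} from it at the end of the section.

\begin{theorem} \label{thm:pairs}
Let $A$ and $B$ be abelian varieties over $K(T)$ such that
\begin{equation} \label{eq:hyperbolic}
\sum_{a \in \Kbar}\left(1-\frac{1}{e_a}\right)>1.
\end{equation}
There is an effectively computable constant $c$ such that, if $t \in \cO_S$ and $A_t[n] \cong B_t[n]$ as $G_K$-modules for some $n \ge c$, then $h(t) \le c$ and $A_t$ is $K$-isogenous to $B_t$. If at least two points have infinite weight, the same holds for $t \in \cR(S,\varepsilon)$.
\end{theorem}

We may assume that $\dim A=\dim B$. It suffices to bound $h(t)$, since the isogeny is then supplied by \eqref{eq:Faltings} and Lemma~\ref{lem:MW}. For this purpose we are free to enlarge first $K$ and then $S$. We therefore assume the following.
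\begin{enumerate}
\item The points of $\Kbar$ at which $A$ or $B$ has bad reduction lie in $\cO_S$, and their non-zero differences lie in $\cO_S^*$.
\item Each of $A$ and $B$ extends to an abelian scheme over the complement, in $\A^1_{\cO_S}$, of the sections given by its own points of bad reduction.
\item The ring $\cO_S$ is a principal ideal domain, and $S$ contains all primes of residue characteristic at most $1+De$, for every finite weight $e$. In particular, $S$ contains the primes above $2$.
\end{enumerate}

\subsection{Specialisation of inertia}

The next lemma is well known; compare \cite{Beck,DG}. We include the proof because it matters that $S$ does not depend on $n$. Let $I_\p$ denote an inertia group at $\p$.

\begin{lemma} \label{lem:inertia}
Let $a$ be a point of bad reduction of $A \times B$, let $\p \notin S$, and suppose $t \in K\setminus\{a\}$ satisfies $m=\ord_\p(t-a)>0$. If $\p \nmid n$, then in a suitable basis of $A_t[n]$ the image of $I_\p$ is generated by $\gamma_a(A)^m \bmod n$. The same holds for $B$.
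\end{lemma}

\begin{proof}
Let $F$ be the completion of the maximal unramified extension of $K_\p$, let $R$ be its valuation ring, and put $x=T-a$. By (1) and (2), $A[n]$ defines a finite \'etale scheme over $R[[x]][1/x]$. It is tamely ramified along $x=0$, since the generic point of this divisor has characteristic zero. By Abhyankar's lemma \cite[Expos\'e XIII, \S5]{SGA1}, it becomes constant after adjoining $x^{1/k}$, for some $k$ prime to $\p$. It is therefore described by an action of the group $\mu_k$ of $k$-th roots of unity.

The Galois group of $\overline F((x))$ maps onto $\mu_k$, so the image of $\mu_k$ is the geometric inertia group at $a$, which is generated by $\gamma_a(A) \bmod n$. Under the specialisation $x \mapsto t-a$, the group $I_\p$ acts on $(t-a)^{1/k}$ through the subgroup of $m$-th powers in $\mu_k$, and it maps onto this subgroup.
\end{proof}

\subsection{Primes dividing the level}

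At points of finite weight we also need information above $\ell$. We use Minkowski's lemma: an integer matrix of finite order which is congruent to the identity modulo some $q \ge 3$ is the identity.

\begin{lemma} \label{lem:Raynaud}
Let $F$ be a complete discretely valued field of characteristic zero, with algebraically closed residue field $k$ of characteristic $\ell$. Let $F'/F$ be a finite Galois extension whose absolute ramification index is less than $\ell-1$. Let $X$ and $Y$ be abelian varieties over $F$, where $Y$ has good reduction over $F$ and $X$ has good reduction over $F'$. If $X[\ell] \cong Y[\ell]$ over $F$, then $X$ has good reduction over $F$.
\end{lemma}

\begin{proof}
Note that $\ell \ge 3$. Let $\cX$ and $\cY$ be the abelian schemes extending $X$ and $Y$ over the valuation ring of $F'$. The group $\Gal(F'/F)$ acts semilinearly on both, and hence by $k$-automorphisms on their special fibres. The action on $\cY_k$ is trivial.

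By the bound on the ramification index and Raynaud's theorem \cite[Corollaire 3.3.6]{Ray}, the isomorphism $X[\ell] \cong Y[\ell]$ extends uniquely to an isomorphism of finite flat group schemes $\cX[\ell] \cong \cY[\ell]$. By uniqueness, the extension is equivariant. Thus each $\sigma \in \Gal(F'/F)$ acts trivially on the group scheme $\cX_k[\ell]$, and so $\sigma-1 \in \ell\End(\cX_k)$. Minkowski's lemma, applied to multiplication by $\sigma$ on the lattice $\End(\cX_k)$, shows that $\sigma$ acts trivially on $\cX_k$.

The absolute Galois group of $F$ acts on the $2$-adic Tate module of $X$ through these automorphisms \cite[\S2]{SeT}. It therefore acts trivially, and the criterion of N\'eron, Ogg and Shafarevich gives the result.
\end{proof}

We can now translate an isomorphism of torsion groups into divisibility of valuations.

\begin{prop} \label{prop:divisible}
There is an effectively computable integer $w \ge 1$ with the following property. Let $q \ge 3$ be a power of a prime $\ell$, let $t\in K$, and suppose $A_t[q] \cong B_t[q]$ as $G_K$-modules. Let $a$ be a point with $e_a>1$, let $\p \notin S$, and suppose $m=\ord_\p(t-a)>0$.
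\begin{enumerate}
\item[(a)] If $e_a$ is finite, then $e_a \mid m$.
\item[(b)] If $e_a=\infty$ and $\p \nmid \ell$, then $q \mid wm$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), we may suppose by symmetry that $\gamma_a(B)=1$ and that $\gamma=\gamma_a(A)$ has order $e=e_a$. By (1) and (2), $B_t$ has good reduction at $\p$. If $\p \nmid \ell$, then $I_\p$ acts trivially on $A_t[q]$, so $\gamma^m \equiv 1 \pmod q$ by Lemma~\ref{lem:inertia}. Minkowski's lemma gives $e \mid m$.

Now let $\p \mid \ell$, so that $\ell>1+De$ by (3), and let $F$ be as in the proof of Lemma~\ref{lem:inertia}. That lemma, applied to powers of $2$, shows that $I_\p$ acts on the $2$-adic Tate module of $A_t$ through a group of order dividing $e$. Hence $A_t$ has good reduction over a Galois extension $F'/F$ of degree at most $e$. The absolute ramification index of $F'$ is at most $De<\ell-1$. Since $A_t[\ell] \cong B_t[\ell]$, Lemma~\ref{lem:Raynaud} shows that $A_t$ has good reduction over $F$. Lemma~\ref{lem:inertia} now gives $\gamma^m \equiv 1 \pmod 4$, and again $e \mid m$.

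For (b), choose $M$ satisfying \eqref{eq:unipotent} for both $A$ and $B$ at every point. Let $w$ be the product of all non-zero elementary divisors of the matrices
$$
N_a(A)=\gamma_a(A)^M-1, \qquad N_a(B)=\gamma_a(B)^M-1,
$$
as $a$ runs over the points of infinite weight. By \eqref{eq:unipotent}, we have $\gamma_a(A)^{jM}-1=jN_a(A)$ for all $j \in \Z$. Hence, by Lemma~\ref{lem:inertia}, the subgroup
$$
V_A=\sum_{\sigma \in I_\p}(\sigma^M-1)A_t[q]
$$
is isomorphic to the image of $mN_a(A)$ on $(\Z/q\Z)^{2g}$. The minimal number of generators of this image is the number of non-zero elementary divisors $\delta$ of $N_a(A)$ with $q \nmid m\delta$. If $q \nmid wm$, this number is $r_a(A)$. In the same way, the corresponding group $V_B$ then needs exactly $r_a(B)$ generators. This is impossible, because $V_A \cong V_B$ and $r_a(A) \ne r_a(B)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FM}}

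\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $q$ be the largest prime power dividing $n$, and let $\ell$ be the prime dividing $q$. Since $n \mid q!$, we may assume that $q$ is as large as we please. We have $A_t[q] \cong B_t[q]$.

If all weights are finite, then Proposition~\ref{prop:divisible}~(a) and Lemma~\ref{lem:Brindza} give $h(t) \ll 1$. Suppose, then, that $e_a=\infty$ for some $a$. By \eqref{eq:hyperbolic} there is a point $b \ne a$ with $e_b \ge 2$, and we choose it to have infinite weight if possible. Put $q'=q/\gcd(q,w)$, which is a power of $\ell$ with $q/w \le q' \le q$.

If $e_b=\infty$, put $z=(t-a)/(t-b)$. For $\p \notin S$, assumption (1) gives
\begin{equation} \label{eq:ordz}
\ord_\p z=\max\{0,\ord_\p(t-a)\}-\max\{0,\ord_\p(t-b)\}.
\end{equation}
By Proposition~\ref{prop:divisible}~(b), this is divisible by $q'$ whenever $\p \nmid \ell$. Thus Proposition~\ref{prop:exponent}~(a) applies with exponent $q'$. In this case we only need $t \in \cR(S,\varepsilon)$.

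If $e=e_b$ is finite, then $t \in \cO_S$. Let $K'$ be the finite extension of $K$ generated by the $e$-th roots of all $S$-units, and let $S'$ be the set of places of $K'$ above $S$. By Proposition~\ref{prop:divisible}~(a), we have $t-b=s^e$ for some $s \in \cO_{S'}$. Hence
$$
t-a=\prod_{i=1}^e(s-\theta_i),
$$
where $\theta_1,\ldots,\theta_e \in K'$ are the $e$-th roots of $a-b$. Their differences are $S'$-units by (1) and (3). So for a prime $\fP \notin S'$, each $\ord_\fP(s-\theta_i)$ is either $0$ or $\ord_\fP(t-a)$. It is therefore divisible by $q'$ if $\fP \nmid \ell$. This time Proposition~\ref{prop:exponent}~(a) applies over $K'$, to $z=(s-\theta_1)/(s-\theta_2)$. Note that $h(t)=e\,h(s)+O(1)$.

In both cases we conclude that
$$
h(t) \ll (\log q)^{c_1}
$$
for some constant $c_1$. If $A_t$ and $B_t$ were not isogenous, then \eqref{eq:Faltings} and Lemma~\ref{lem:MW} would give $q \ll (\log q)^{c_1\kappa}$, which is false for large $q$. So they are $K$-isogenous, and hence $A_t[r] \cong B_t[r]$ for all but finitely many primes $r$.

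Apply Proposition~\ref{prop:divisible}~(b) once more, with arbitrarily large primes $r$ in place of $q$. It shows that no prime outside $S$ divides $t-a$, or $t-b$ if $e_b=\infty$. Thus $z$ is an $S$-unit in the first case and an $S'$-unit in the second. Proposition~\ref{prop:exponent}~(b) now gives $h(t) \ll 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FM}]
Regard $B$ as a constant family. Then $e_a$ is simply the order of $\gamma_a(A)$, and it remains to check \eqref{eq:hyperbolic}. If it fails, then either $A$ has at most one point of bad reduction in $\Kbar$, or it has exactly two, say $a$ and $b$, both of weight $2$. In the first case $A$ gives an abelian scheme over a punctured affine line. In the second, it does so after the base change
$$
T=\frac{a+b}{2}+\frac{a-b}{4}\left(x+\frac1x\right), \qquad x \in \C^*,
$$
which is ramified to order $2$ above $a$ and $b$.

Choose a polarisation. The period map lifts to a holomorphic map from the universal cover $\C$ of $\C^*$ to the Siegel upper half-space, which is isomorphic to a bounded domain. By Liouville's theorem this map is constant. Hence $A$ is isotrivial, contrary to assumption.
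\end{proof}

\section{Images of Galois representations} \label{sec:Serre}

In this section $K$ is again the original field, $E$ is as in Theorem~\ref{thm:Serre}, and $j \in K(T)$ is its $j$-invariant.

\subsection{Unipotent elements}

Let $g_S(t)$ be the greatest common divisor of the integers $\ord_\p j(t)$, taken over the primes $\p \notin S$ at which they are negative. We put $g_S(t)=0$ if there are no such primes.

\begin{prop} \label{prop:gcd}
There is an effectively computable constant $c_S$ such that $1 \le g_S(t) \le c_S$ for all $t \in \cR(S,\varepsilon)$ with $h(t)>c_S$.
\end{prop}

\begin{proof}
Let $a$ and $b$ be distinct poles of $j$, of orders $w_a$ and $w_b$, and put $K'=K(a,b)$. Choose a finite set $S'$ of places of $K'$, containing those above $S$, such that $a,b \in \cO_{S'}$ and $a-b \in \cO_{S'}^*$. We also require that
$$
j(T)=\frac{P(T)}{(T-a)^{w_a}Q(T)}, \qquad P,Q \in \cO_{S'}[T], \quad P(a),Q(a) \in \cO_{S'}^*,
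$$
and likewise for $b$. If $\fP \notin S'$ and $\ord_\fP(t-a)>0$, then $\ord_\fP j(t)=-w_a\ord_\fP(t-a)$, and similarly for $b$.

Let $q$ be a prime power dividing $g_S(t)$. By the identity \eqref{eq:ordz} over $K'$, the integer $q/\gcd(q,w_aw_b)$ divides the valuation of $(t-a)/(t-b)$ at every prime outside $S'$. If $h(t)$ is large, Proposition~\ref{prop:exponent}~(b) therefore gives $q \ll 1$. Hence $g_S(t)$ is non-zero and bounded.
\end{proof}

We recall some facts about the Tate curve from \cite[Chapter IV, Appendix]{Se68}. Suppose $\nu=-\ord_\p j(t)>0$. Over an extension $F/K_\p$ of degree at most $2$, the curve $E_t$ is a Tate curve whose parameter $q_E$ has valuation $\nu$ or $2\nu$, and $F(E_t[n])=F(\mu_n,q_E^{1/n})$. If $\p \nmid n$, then in a suitable basis the image of inertia over $F$ consists of all upper unipotent matrices whose upper right entry is a multiple of the valuation of $q_E$.

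Write $T_\ell$ for the $\ell$-adic Tate module of $E_t$, and $\langle\cdot,\cdot\rangle$ for a perfect alternating form on it with values in $\Z_\ell$. For a primitive vector $P \in T_\ell$ and an integer $r \ge 0$, put
$$
U_P(r)=\{x \mapsto x+s\langle x,P\rangle P : s \in \ell^r\Z_\ell\}.
$$

\begin{lemma} \label{lem:unipotent}
There is an effectively computable $L_0\ge 5$ with the following property. For every $L \ge L_0$ there are effectively computable $r$ and $h_0$ such that, whenever $t \in \cR(S,\varepsilon)$ and $h(t)>h_0$:
\begin{enumerate}
\item[(a)] for each prime $\ell>L_0$, the image of $\rho_{E_t,\ell}$ has surjective determinant and contains an element of order $\ell$;
\item[(b)] for each prime $\ell \le L$, there is a primitive $P \in T_\ell$ such that the image of $G_K$ in $\prod_{\ell' \le L}\GL(T_{\ell'})$ contains $U_P(r)$, placed in the factor indexed by $\ell$.
\end{enumerate}
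\end{lemma}

\begin{proof}
Take $L_0$ larger than $c_S$ and than every prime which ramifies in $K$. If $\ell>L_0$, then the cyclotomic character modulo $\ell$ is surjective on $G_K$. Moreover $\ell \nmid g_S(t)$, so there is a prime $\p$ as above with $\ell \nmid 2\nu$. The ramification index of $F(E_t[\ell])/F$ is then divisible by $\ell$, whether or not $\p \mid \ell$. This proves (a).

For (b), let $S_1$ consist of $S$ and all primes of residue characteristic at most $L$. By Proposition~\ref{prop:gcd} for $S_1$, for each $\ell \le L$ there is a prime $\p \notin S_1$ with $\nu>0$ such that the power of $\ell$ dividing $\nu$ is at most $c_{S_1}$. The image of inertia over $F$ in $\prod_{\ell' \le L}\GL(T_{\ell'})$ is a direct product of unipotent groups. Its factor at $\ell$ contains some $U_P(r)$ as soon as $2^r \ge 2c_{S_1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Serre}}

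Let $\Gamma(\ell^k)$ be the kernel of reduction modulo $\ell^k$ on $\SL_2(\Z_\ell)$, and write
$$
u^+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}, \qquad u^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
$$

\begin{lemma} \label{lem:group}
Let $k \ge 1$. The matrices $u^\pm(x)$ with $x \in \ell^k\Z_\ell$ generate a group containing $\Gamma(\ell^{2k})$. If $k \ge 2$, the commutator subgroup of $\Gamma(\ell^k)$ contains $\Gamma(\ell^{4k+2})$.
\end{lemma}

\begin{proof}
For $x,y \in \ell^k\Z_\ell$ and $\lambda=1+xy$, we have
$$
u^+(x)u^-(y)=u^-(y/\lambda)\diag(\lambda,\lambda^{-1})\,u^+(x/\lambda).
$$
So the group in question contains $\diag(\lambda,\lambda^{-1})$ for all $\lambda \in 1+\ell^{2k}\Z_\ell$. Every element of $\Gamma(\ell^{2k})$ is a product of a lower unipotent, a diagonal and an upper unipotent element of $\Gamma(\ell^{2k})$, and the first claim follows.

For the second, take $\lambda=1+\ell^k$. The commutator of $\diag(\lambda,\lambda^{-1})$ and $u^\pm(x)$ is $u^\pm((\lambda^{\pm2}-1)x)$, and $\lambda^{\pm2}-1$ has valuation at most $k+1$. Now apply the first claim with $2k+1$ in place of $k$.
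\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Serre}]
Let $G \subseteq \GL_2(\widehat\Z)$ be the image of $G_K$.

We first dispose of the $t$ of bounded height. By a theorem of Lombardo \cite{Lom}, the index of $G$ is effectively bounded in terms of $D$ and $h_F(E_t)$. Say it is at most $I$. Then $G$ contains $u^+(I!)$ and $u^-(I!)$. These generate $\SL_2(\F_\ell)$ for every $\ell>I$, and they commute modulo $n$ only if $n \mid (I!)^2$. All three assertions follow for such $t$. So we may assume that Lemma~\ref{lem:unipotent} applies.

For (a), let $\ell>L_0$. A subgroup of $\GL_2(\F_\ell)$ of order divisible by $\ell$ either stabilises a line or contains $\SL_2(\F_\ell)$ \cite[Proposition 15]{Se72}. The assertion now follows from Lemma~\ref{lem:unipotent}~(a).

For (b), take $L=\max\{L_0,m\}$, and let $G_L$ be the projection of $G$ to $\prod_{\ell \le L}\GL(T_\ell)$. For $\ell>L$, part (a) shows that $G$ surjects onto $\GL_2(\F_\ell)$. A closed subgroup of $\GL_2(\widehat\Z)$ which surjects onto $\GL_2(\F_\ell)$, with $\ell \ge 7$, contains the factor $\SL_2(\Z_\ell)$ \cite[Chapter IV, \S3.4]{Se68}. Hence
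\begin{equation} \label{eq:largeprimes}
G \supseteq \prod_{\ell>L}\SL_2(\Z_\ell).
\end{equation}

Now let $\ell \le L$, and let $P$ and $r$ be as in Lemma~\ref{lem:unipotent}~(b). Fix $b \ge 1$ with $2^b>m$. The cyclic group generated by $P$ modulo $\ell^b$ is not stable under $G_K$. So there is a Galois conjugate $P'$ of $P$ with $\langle P,P'\rangle \not\equiv 0 \pmod{\ell^b}$, and $G_L$ contains both $U_P(r)$ and $U_{P'}(r)$. In the basis $P,P'$ of the lattice $\Lambda=\Z_\ell P+\Z_\ell P'$, these groups contain $u^+(x)$ and $u^-(x)$ for all $x \in \ell^{r+b}\Z_\ell$. By Lemma~\ref{lem:group}, $G_L$ contains every element of $\SL(\Lambda)$ which is trivial modulo $\ell^{2r+2b}$. Since $\ell^bT_\ell \subseteq \Lambda \subseteq T_\ell$, it follows that, with respect to bases of the $T_\ell$,
$$
G_L \supseteq \prod_{\ell \le L}\Gamma(\ell^k), \qquad k=2r+3b.
$$
By \eqref{eq:largeprimes}, a commutator in $G$ remains in $G$ when its components at the primes $\ell>L$ are replaced by the identity. Lemma~\ref{lem:group} therefore gives
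$$
G \supseteq \prod_{\ell \le L}\Gamma(\ell^{4k+2}) \times \prod_{\ell>L}\SL_2(\Z_\ell).
$$
As $\det G$ has index at most $D$ in $\widehat\Z^*$, this proves (b).

For (c), take $L=L_0$. It is enough to bound the prime powers $\ell^k$, $k\ge1$, for which $G$ is abelian modulo $\ell^k$. If $\ell>L_0$, then by Lemma~\ref{lem:unipotent}~(a) the image of $G$ modulo $\ell$ centralises a non-trivial unipotent matrix. All its elements then have square determinant, a contradiction. So $\ell \le L_0$, and we may suppose $k>r$. By Lemma~\ref{lem:unipotent}~(b), in a suitable basis every $\sigma \in G$ commutes with $u^+(1)$ modulo $\ell^{k-r}$. Hence
\begin{equation} \label{eq:disc}
(\tr\sigma)^2 \equiv 4\det\sigma \pmod{\ell^{k-r}}.
\end{equation}

Fix a prime of $K$ whose norm is a rational prime $p>L_0$, and let $\sigma$ be a lift of Frobenius at this prime. On $T_\ell$ it has determinant $p$, and its trace is an integer $\tau$ with $|\tau| \le p+1$. Indeed, this is \cite[Theorem 3]{SeT} if the reduction is potentially good, and otherwise $E_t$ is a quadratic twist of a Tate curve, so that $\tau=\pm(p+1)$. Since $\tau^2 \ne 4p$, the congruence \eqref{eq:disc} gives $\ell^{k-r} \le (p+1)^2$. This completes the proof.
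\end{proof}

\section{Brauer groups of Kummer surfaces} \label{sec:Brauer}

For a variety $X$ over $K$, let $\Br_1X$ be the kernel of $\Br X \to \Br X_{\Kbar}$. The following is a consequence of results of Skorobogatov and Zarhin \cite[Theorem 2.4 and Proposition 3.3]{SZ}.

\begin{theorem} \label{thm:SZ}
Let $C$ be an elliptic curve over $K$, and let $X$ be the Kummer surface of $C \times C$. For every $n \ge 1$, the group $(\Br X)[n]/(\Br_1X)[n]$ is a subquotient of the cokernel $W_n$ of $\End_K(C) \to \End_{G_K}(C[n])$.
\end{theorem}

The passage from $W_n$ to abelian division fields in the proof below is due to V\'arilly-Alvarado and Viray \cite{VV}.

\begin{proof}[Proof of Theorem~\ref{thm:Brauer}]
The group $\Br_1X_t/\Br_0X_t$ embeds in $H^1(G_K,\Pic (X_t)_{\Kbar})$. The geometric Picard group is free of rank at most $20$, and $G_K$ acts on it through a finite group whose order is bounded by Minkowski's lemma. So this cohomology group has order bounded by an absolute constant.

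Since $\Br X_t$ is a torsion group, it remains by Theorem~\ref{thm:SZ} to bound the order of $W_n$ for $C=E_t$, independently of $n$ and $t$. As $W_n$ is generated by at most four elements, it suffices to bound the prime powers which occur as orders of its elements. When $h(t)$ is bounded, this follows from \eqref{eq:Faltings} and Theorem~\ref{thm:MW}. When $h(t)$ is large, $j(t)$ is not an algebraic integer by Proposition~\ref{prop:gcd}. Hence $E_t$ has no complex multiplication, and $W_n$ is the quotient of $\End_{G_K}(E_t[n])$ by the scalars.

By the Chinese remainder theorem, we may take $n=\ell^s$. An element of $W_n$ of order $\ell^k$, $k \ge 1$, is represented by a matrix $\ell^{s-k}\varphi$, where $\varphi$ is not scalar modulo $\ell$ and commutes with the image of $G_K$ modulo $\ell^k$. Such a matrix $\varphi$ has a cyclic vector, so its centraliser modulo $\ell^k$ is the commutative ring $(\Z/\ell^k\Z)[\varphi]$. Thus $K(E_t[\ell^k])/K$ is abelian, and $\ell^k \ll 1$ by Theorem~\ref{thm:Serre}~(c).
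\end{proof}

\end{document}
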